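\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sol}{\mathcal S}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\title[A nonlocal KPP equation with nonsymmetric kernel]
{Uniqueness and classification of solutions to a nonlocal
KPP equation with nonsymmetric kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the bounded nonnegative solutions of
$$
J\star u-u+f(x,u)=0\quad\hbox{in }\R^N,
$$
where $f$ is a periodic KPP nonlinearity and the probability density $J$
need not be symmetric. We give a necessary and sufficient spectral
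condition for uniqueness of the nontrivial solution, with no assumption on
the tails of $J$. When uniqueness fails, $N=1$ and $f_u(\cdot,0)$ is
Lipschitz, the solutions form a single ordered arc of stationary fronts
joining $0$ to the periodic state. In any dimension, for compactly supported
$J$ and under mild conditions on $f$, the solutions below the periodic state
are parametrized by the finite measures on a compact set of decay exponents,
critical exponents included.
\end{abstract}

\maketitle

\section{Introduction}

A population whose members disperse by jumps is commonly modelled by a
convolution operator in place of the Laplacian. In a periodic habitat its
steady states solve
\begin{equation}\label{eq}
J\star u-u+f(x,u)=0\quad\hbox{in }\R^N.
\end{equation}
Wind or current makes the kernel $J$ nonsymmetric. The purpose of this paper
is to find all the steady states in that situation.

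The kernel is required to satisfy
\begin{equation}\label{J}
J\in C(\R^N),\quad J\ge0,\quad\int_{\R^N}J=1,\quad
0\in\operatorname{conv}\{J>0\}.
\end{equation}
For $N=1$ the last condition says that $J$ is positive somewhere on each
side of the origin. Periodic will mean $\Z^N$-periodic, since a linear change
of variables handles other lattices. We write $f(x,u)=u\,g(x,u)$ and require
\begin{equation}\label{f}
\left\{
\begin{aligned}
&g\in C(\R^N\times[0,\infty))\hbox{ is periodic in $x$ and strictly
decreasing in $u$},\\
&g(\cdot,M)\le0\hbox{ for some }M>0.
\end{aligned}\right.
\end{equation}
Set $a=g(\cdot,0)=f_u(\cdot,0)$. A \emph{solution} is a nonnegative
$u\in L^\infty(\R^N)$ satisfying \eqref{eq} a.e. Solutions turn out to be
continuous. We denote their set by $\Sol$ and give it the topology of locally
uniform convergence.

Coville, D\'avila, and Mart\'{\i}nez \cite{CDM}, following the work of
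Berestycki, Hamel, and Roques \cite{BHR} on elliptic equations, treated $N=1$
with $a$ Lipschitz. They proved that a nontrivial solution exists exactly
when the periodic principal eigenvalue is negative, and that it is unique if
$J$ is symmetric. They asked whether symmetry is essential, and suggested
that standing waves could appear without it.

The answer depends on a family of eigenvalues. For $\theta\in\R^N$ let
$J_\theta(z)=J(z)e^{\theta\cdot z}$ and
$$
\lambda(\theta)=\sup\{\lambda\;|\;
J_\theta\star\phi-\phi+a\phi+\lambda\phi\le0
\hbox{ for some continuous periodic }\phi>0\},
$$
so that $\lambda(\theta)=-\infty$ if $J_\theta\notin L^1$. The eigenvalue of
\cite{CDM} is $\lambda(0)$. Put
$$
\Theta=\{\theta\in\R^N\;|\;\lambda(\theta)\ge0\}.
$$
We call a nonperiodic solution $U$ a \emph{$\theta$-front} if
\begin{equation}\label{front}
U(x+k)\le\max(1,e^{-\theta\cdot k})\,U(x)
\quad\hbox{for all }x\in\R^N,\ k\in\Z^N.
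\end{equation}

\begin{theorem}\label{thm1}
Assume \eqref{J} and \eqref{f}. The set $\Theta$ is compact and convex.

{\rm(a)} If $0\in\Theta$, then $\Sol=\{0\}$. If $0\notin\Theta$, there is a
positive periodic solution $p$. It is the largest solution and the only one
with positive infimum.

{\rm(b)} If $\Theta=\emptyset$, then $\Sol=\{0,p\}$.

{\rm(c)} If $0\notin\Theta\ne\emptyset$, then for every $\theta\in\Theta$ and
$\alpha\in(0,p(0))$ there is a $\theta$-front $U$ with $U(0)=\alpha$. Every
$\theta$-front satisfies $U\to0$ as $\theta\cdot x\to+\infty$ and $U-p\to0$ as
$\theta\cdot x\to-\infty$.

In particular, there is exactly one nontrivial solution if and only if
$\lambda(\theta)<0$ for all $\theta\in\R^N$.
\end{theorem}

Case (c) cannot occur for symmetric $J$ (Remark~\ref{sym}), so the theorem
contains the existence and uniqueness results of \cite{CDM}. Nor can it occur
if $J$ has no exponential moment in any direction. As an example, if $J$ is
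the standard Gaussian centered at $b$ and $f=u(a-u)$ with $a>0$ constant,
uniqueness holds exactly when $a>1-e^{-|b|^2/2}$.

Part (a) is essentially known, under stronger hypotheses; see
\cite{CDM,SZ1,KS}, and \cite{Cov} for generalized principal eigenvalues. For
$N=1$ and $f$ independent of $x$, standing waves were found in \cite{CDM2},
and (b) follows from the spreading result of Du, Fang, and Ni \cite{DFN} under
their assumptions. Pulsating fronts in periodic media are constructed in
\cite{W,CDM3,SZ2}, and a criterion related to (b) for local systems appears in
\cite{GM}.

Our main results identify all the solutions in case (c). We assume
\begin{equation}\label{reg}
0\notin\Theta\ne\emptyset,\qquad\max a<1.
\end{equation}
The second condition is nearly automatic, because $\Theta\ne\emptyset$ forces
$a\le1$ and $(1-a)^{-1}\in L^1_{loc}$ (Lemma~\ref{floquet}). In particular it
follows from the first when $N=1$ and $a$ is Lipschitz. The relevant exponents
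are those visible from the origin:
$$
\Gamma=\{\theta\in\Theta\;|\;\beta\theta\notin\Theta
\hbox{ for }0\le\beta<1\}.
$$

\begin{theorem}\label{thm2}
Assume \eqref{J}, \eqref{f}, \eqref{reg} and let $\theta\in\Gamma$.

{\rm(a)} The $\theta$-fronts are totally ordered, and each is determined by
its value at $0$.

{\rm(b)} If $N=1$, every solution other than $0$ and $p$ is a $\theta$-front.
Thus $u\mapsto u(0)$ is an increasing homeomorphism from $\Sol$ onto
$[0,p(0)]$.
\end{theorem}

Theorems~\ref{thm1} and \ref{thm2} therefore determine $\Sol$ completely under
the hypotheses of \cite{CDM}, with symmetry removed and nothing added.
Uniqueness of waves in homogeneous media is studied in \cite{DK,CC,CDM2,AGT};
see \cite{ABM} for a probabilistic counterpart. In periodic media Shen and
Zhang \cite{SZ2} obtained uniqueness of fronts faster than the spreading
speed. Theorem~\ref{thm2} includes the critical case. It needs no modulus of
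continuity for $g$, and in (b) no behavior at infinity is prescribed.

When $N\ge2$, fronts with different exponents can be combined. For
$u,v\in\Sol$, let $u\oplus v$ be the largest solution below $u+v$.

\begin{theorem}\label{thm3}
Assume \eqref{J}, \eqref{f}, \eqref{reg}, that $J$ has compact support, and
that for some $C,\gamma>0$
\begin{equation}\label{holder}
a(x)-g(x,s)\le Cs^\gamma\quad\hbox{for }x\in\R^N,\ 0\le s\le1.
\end{equation}
Then there is a homeomorphism $\mu\mapsto u^\mu$ from the finite nonnegative
measures on $\Gamma$, with the weak topology, onto $\Sol\setminus\{p\}$ such
that

{\rm(a)} $u^0=0$, and the $u^{t\delta_\theta}$, $t>0$, are exactly the
$\theta$-fronts;

{\rm(b)} $u^{\mu+\mu'}=u^\mu\oplus u^{\mu'}$;

{\rm(c)} $u^\mu(\cdot+k)=u^{e^{-\theta\cdot k}\mu}$ for $k\in\Z^N$;

{\rm(d)} $u^\mu\to p$ as $\mu(\Gamma)\to\infty$.

\noindent
In particular, every solution is a limit of finite superpositions of fronts.
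\end{theorem}

We do not know whether compact support and \eqref{holder} can be dropped when
$N\ge2$, and we do not classify the solutions in the borderline case
$\max a=1$.

The closest result to Theorem~\ref{thm3} is due to Guo, Wang, and Zhou
\cite{GWZ}. Settling a conjecture of Hamel and Nadirashvili \cite{HN}, they
showed that the entire solutions of $u_t=\Delta u+f(u)$, with $f$ concave and
$C^2$, are limits of finite superpositions of planar fronts and of the
spatially homogeneous solution. Nonlinear sums and scalar multiples of
solutions, and the action of translations as multipliers, appear in their work
and are used below. Their proof relies on Li--Yau estimates, concavity, and a
radially symmetric solution. None of these is available for \eqref{eq}. We
work instead with a Markov chain attached to each solution, a form of Doob's
transform.

Section~\ref{s2} collects the linear theory and section~\ref{s3} proves
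Theorem~\ref{thm1}. Theorems~\ref{thm2} and \ref{thm3} are proved in
sections~\ref{s4} and \ref{s5}. Two elementary lemmas are proved in the
appendix. Throughout, $Q=[0,1]^N$, $\tau_kw=w(\cdot+k)$, the letter $k$ denotes
a point of $\Z^N$, and $c,C$ are positive constants that may change from line
to line.

\section{Spectral theory of the linearized equation}\label{s2}

The following fact is proved in the appendix.

\begin{lemma}\label{pos}
For every $R$ there is $l$ such that the $l$-fold convolution $J^{\star l}$
has a positive lower bound on $B_R$.
\end{lemma}

Consequently, if $w\ge0$ and $J\star w\le Cw$ a.e., then
\begin{equation}\label{weak}
w(x)\ge c_R\int_{B_R(x)}w
\end{equation}
for a.e.\ $x$, and for all $x$ if $w$ is continuous. Here $c_R$ depends only on
$J$, $C$, $R$. We now relate $\Theta$ to the inequality
\begin{equation}\label{lin}
J\star h\le(1-a)h,\qquad0<h<\infty\quad\hbox{a.e. in }\R^N.
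\end{equation}

\begin{lemma}\label{floquet}
{\rm(a)} We have $\theta\in\Theta$ if and only if \eqref{lin} has a solution
$h=e^{-\theta\cdot x}\phi$ with $\phi$ periodic. In that case $\phi\ge c>0$,
$a\le1$ and $(1-a)^{-1}\in L^1(Q)$.

{\rm(b)} The set $\Theta$ is compact and convex. It is nonempty if \eqref{lin}
has a solution.
\end{lemma}

\begin{proof}
(a) If $\theta\in\Theta$, take periodic $\phi_n>0$ with $\int_Q\phi_n=1$ and
$J_\theta\star\phi_n\le(1-a+1/n)\phi_n$. By \eqref{weak}, $\phi_n\ge c$.
Fatou's lemma shows that $\phi=\liminf\phi_n$ has the required property.

Conversely, given such a $\phi$, \eqref{weak} yields $\phi\ge c$ and
$\phi\in L^1(Q)$. Hence $c\int J_\theta\le(1-a)\phi$, which gives
$J_\theta\in L^1$ and the assertions on $a$. For $\eps>0$ the operator
$A=(1-a+\eps)^{-1}J_\theta\,\star$ is compact and positive on continuous
periodic functions, and $\min A1>0$. The Krein--Rutman theorem and
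\eqref{weak} give $r>0$ and $\psi>0$ with $A\psi=r\psi$. From $\psi\le C\phi$
and $A\phi\le\phi$ we get $r\le1$. Thus $\lambda(\theta)\ge-\eps$.

(b) Let $\mathcal L$ be the set of $\ell$ such that $e^\ell$ solves
\eqref{lin} and $\int_Q\ell=0$. By \eqref{weak}, any solution of \eqref{lin} is
locally integrable and locally bounded below, so a multiple of it has this
form. If $\ell\in\mathcal L$ and $B\supset Q$ is a ball, then
$\ell\ge\log\int_Be^\ell-C_B$ in $B$. Integration over $Q$ gives
$\int_Be^\ell\le e^{C_B}$, and Jensen's inequality gives $\ell\ge-C_B$ in $B$.
So $\mathcal L$ is bounded in $L^2_{loc}$. It is convex by H\"older's
inequality and closed by Fatou's lemma, hence weakly compact.

The commuting continuous affine maps
$\ell\mapsto\tau_k\ell-\int_Q\tau_k\ell$ preserve $\mathcal L$. Their common
fixed points form a compact convex set, which by the Markov--Kakutani theorem
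is nonempty if $\mathcal L$ is. These fixed points are the $\ell$ with
$\tau_k\ell=\ell-\theta\cdot k$ for some $\theta$, and $\theta$ is a continuous
linear function of $\ell$. Now apply (a).
\end{proof}

When $\max a<1$ we define
$$
Kw=(1-a)^{-1}J\star w.
$$
If $J_\theta\in L^1$, the Krein--Rutman theorem gives $\rho(\theta)>0$ and a
continuous periodic $\phi_\theta>0$ such that
$$
Kh_\theta=\rho(\theta)h_\theta,\qquad
h_\theta=e^{-\theta\cdot x}\phi_\theta,\qquad h_\theta(0)=1.
$$
This pair is unique, by \eqref{weak} and the usual touching argument, and the
proof of Lemma~\ref{floquet}(a) shows that $\Theta=\{\rho\le1\}$.

If $J$ has compact support and $w>0$ is continuous with
$C^{-1}w\le J\star w\le Cw$, then \eqref{weak} gives the Harnack inequality
\begin{equation}\label{harnack}
w(y)\le C_R\,w(x)\quad\hbox{for }|x-y|\le R.
\end{equation}
The functions $J\star w/w(0)$ are then locally equicontinuous. Part (b) of the
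next lemma is proved by the classical argument of Choquet and Deny \cite{CD};
see Agmon \cite{Ag} for periodic elliptic operators.

\begin{lemma}\label{cd}
Let $\max a<1$ and let $J$ have compact support.

{\rm(a)} $\rho(\theta)$ and $\phi_\theta$ are continuous in $\theta$, and
$\log\rho$ is strictly convex.

{\rm(b)} Each continuous $h\ge0$ with $Kh=h$ equals $\int h_\theta\,d\mu$ for a
unique finite measure $\mu\ge0$ on $\{\rho=1\}$. If $h\le h'$, then
$\mu\le\mu'$.
\end{lemma}

\begin{proof}
(a) Continuity follows from compactness and uniqueness. Let
$\theta\ne\theta'$ and $w=(h_\theta h_{\theta'})^{1/2}$. The quotient
$h_\theta/h_{\theta'}$ is not constant on any ball of radius $2$. So
Lemma~\ref{pos} and the Cauchy--Schwarz inequality give
$K^lw<(\rho(\theta)\rho(\theta'))^{l/2}w$ everywhere, for some $l$. At a
minimum point of the periodic function $w/h_{(\theta+\theta')/2}$ this yields
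$\rho(\frac{\theta+\theta'}2)^2<\rho(\theta)\rho(\theta')$.

(b) The $h$ with $h(0)=1$ form a compact convex set. If $h$ is an extreme
point, then $\tau_kh\le Ch$ forces $\tau_kh$ to be a multiple of $h$, for every
$k$. Hence $h=h_\theta$ with $\rho(\theta)=1$, and the Krein--Milman theorem
gives $\mu$. The numbers $h(k)=\int e^{-\theta\cdot k}d\mu$ determine $\mu$, by
the Stone--Weierstrass theorem. For the last assertion, represent $h'-h$.
\end{proof}

\section{Existence of solutions and the uniqueness criterion}\label{s3}

On the interval $\{u\ge0\,|\,g(x,u)\le1\}$ the function $u(1-g(x,u))$
increases strictly from $0$ to $\infty$. Let $F(x,\cdot)$ be its inverse. Then
$F$ is continuous on $\R^N\times[0,\infty)$, periodic in $x$ and strictly
increasing in $s$, and $F(x,s)/s$ is strictly decreasing in $s>0$. Set
$$
Tw=F(x,J\star w).
$$
This map is monotone, and
$$
T(v+w)\le Tv+Tw,\qquad T(sw)\le s\,Tw\quad(s\ge1).
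$$
We call $w\ge0$ a supersolution if $Tw\le w$ and a subsolution if $Tw\ge w$.
Supersolutions are preserved by sums, infima, lattice translations, and
multiplication by constants $s\ge1$.

If $u\ne0$ is a solution, then $u>0$ a.e.\ by \eqref{weak}. Hence $u=Tu$, and
$u$ is continuous and positive. Conversely, bounded fixed points of $T$ are
solutions. Since $F(x,s)<s$ for $s>M$, all solutions are bounded by $M$. The
functions $Tw$ with $0\le w\le M$ are equicontinuous, so $\Sol$ is compact.

We also have a strong maximum principle: if $u\le v$ are solutions and
$u(x)=v(x)$ for some $x$, then $u=v$. Indeed $J\star(v-u)(x)=0$, so $u=v$ on
$x-\{J>0\}$, and we iterate using Lemma~\ref{pos}.

\begin{proof}[Proof of Theorem~\ref{thm1}]
The first assertion is in Lemma~\ref{floquet}.

(a) The positive periodic functions $p_n=T^nM$ decrease to a periodic solution
$p$, which lies above all solutions. If $p=0$, the convergence is uniform by
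Dini's theorem, and
$$
J\star p_{n+1}\le J\star p_n=(1-g(x,p_{n+1}))\,p_{n+1}
$$
shows that $\lambda(0)\ge0$. If $p>0$, then $J\star p\ge(1-a+\eps)p$ for some
$\eps>0$. Evaluating at a maximum of $p/\phi$, for any $\phi$ in the definition
of $\lambda(0)$, we find $\lambda(0)\le-\eps$.

When $p>0$, every bounded supersolution $w$ with $\inf w>0$ satisfies
$w\ge p$. Otherwise $t=\inf w/p\in(0,1)$ and $w\ge T(tp)$, whereas $T(tp)/p$ is
continuous, periodic and larger than $t$. This proves (a).

(b) Let $u\in\Sol\setminus\{0,p\}$. Then $\inf u=0$, so by compactness of $\Sol$
some translates $u_n=\tau_{k_n}u$ tend to $0$ locally uniformly. By
\eqref{weak}, the functions $h_n=u_n/\int_Qu_n$ satisfy $h_n\ge c_R$ on $B_R$
and $\int_{B_R}h_n\le C_R$. Also $J\star h_n=(1-g(x,u_n))h_n$. By Fatou's lemma
$\liminf h_n$ solves \eqref{lin}, and therefore $\Theta\ne\emptyset$.

(c) Let $h=e^{-\theta\cdot x}\phi$ be given by Lemma~\ref{floquet}(a). Fix
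$0<\eps<\min(\alpha,\min p)$ and put
$\psi_t=\eps\min(1,te^{-\theta\cdot x})$ for $t>0$. Starting from $\psi_t$, the
iterates of $v\mapsto\max(\psi_t,Tv)$ increase to a function $v_t\le p$ with
$v_t=\max(\psi_t,Tv_t)$. Induction along the iteration gives
$$
v_t\le v_{st}\le sv_t\quad(s\ge1),\qquad
\tau_kv_t=v_{te^{-\theta\cdot k}},\qquad v_t\le Cth\quad\hbox{a.e.}
$$
So $v_t$ satisfies \eqref{front}, and $v_t(0)$ is continuous in $t$. As $t\to0$
we have $v_t(0)\to F(0,0)$, which is $0$ because $a\le1$. As $t\to\infty$, $v_t$
increases to a supersolution bounded below by $\eps$, hence to $p$. Choose $t$
with $v_t(0)=\alpha$. Since $|v_t-Tv_t|\le\eps$, a subsequence converges as
$\eps\to0$ to a $\theta$-front with value $\alpha$ at $0$.

Finally, let $U$ be any $\theta$-front and let $\theta\cdot k_0>0$. The
functions $\tau_{jk_0}U$ decrease in $j$. For each $k$ there is $i$ with
\begin{equation}\label{squeeze}
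\tau_{(j+i)k_0}U\le\tau_{jk_0+k}U\le\tau_{(j-i)k_0}U\quad\hbox{for all }j\in\Z.
\end{equation}
The limits as $j\to+\infty$ and $j\to-\infty$ are thus periodic solutions,
necessarily $0$ and $p$. Together with \eqref{front}, this gives the stated
limits.
\end{proof}

\begin{remark}\label{sym}
Let $J$ be symmetric and suppose that case (c) holds, with $h$ as above.
Multiply $2p(x)p(y)\le p(x)^2h(y)/h(x)+p(y)^2h(x)/h(y)$ by $J(x-y)$ and
integrate over $Q\times\R^N$. By symmetry and periodicity the two terms on the
right contribute equally, so $\int_Qp\,J\star p\le\int_Q(1-a)p^2$. This
contradicts $J\star p>(1-a)p$.
\end{remark}

\section{Uniqueness of fronts}\label{s4}

From now on \eqref{reg} is in force. Equation \eqref{eq} can be written as
$$
Ku=(1+V(u))\,u,\qquad V(s)=V(x,s)=\frac{a(x)-g(x,s)}{1-a(x)},
$$
where $V$ is strictly increasing in $s$ and $V(0)=0$. With a positive solution
$u$ we associate the Markov operator
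\begin{equation}\label{P}
P_ur=\frac{J\star(ur)}{J\star u}=\frac{K(ur)}{(1+V(u))\,u}.
\end{equation}
Let $(X_n)$ be the corresponding chain, $(\F_n)$ its filtration and $\PP^u_x$
its law when $X_0=x$. ``Almost surely'' means $\PP^u_x$-almost surely for every
$x$. We use Hunt's lemma: if $Z_n$ are uniformly bounded random variables and
$Z_n\to0$ a.s., then $\E[Z_n|\F_n]\to0$ a.s.

\begin{lemma}\label{comp}
Let $u$ be a positive solution and let $w\ge0$ be bounded and measurable.

{\rm(a)} If $w$ is a supersolution, then
$P_u\min(1,w/u)\le\min(1,w/u)$. If $w$ is a subsolution, then
$P_u\max(1,w/u)\ge\max(1,w/u)$.

{\rm(b)} If $\liminf(w/u)(X_n)\ge1$ a.s., then $\liminf T^nw\ge u$. If
$w\le Cu$ and $\limsup(w/u)(X_n)\le1$ a.s., then $\limsup T^nw\le u$.

{\rm(c)} Let $u$ satisfy \eqref{harnack}. If $r$ is bounded and
$r(X_n)\to r_\infty$ a.s., then a.s.\ $r(X_n+\cdot)\to r_\infty$ in $L^1_{loc}$.
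\end{lemma}

\begin{proof}
With $s=P_u(w/u)$ we have $Tw/u=F(x,s\,J\star u)/F(x,J\star u)$, which lies
between $1$ and $s$. Hence
$$
\min(1,Tw/u)\ge P_u\min(1,w/u),\qquad\max(1,Tw/u)\le P_u\max(1,w/u).
$$
This gives (a). Iteration and dominated convergence give (b). For (c),
Lemma~\ref{pos} and \eqref{harnack} give $P_u^l(x,dy)\ge c\,dy$ on $B_R(x)$ for
some $l$. Apply Hunt's lemma to $|r(X_{n+l})-r(X_n)|$.
\end{proof}

Theorem~\ref{thm2} rests on the following properties of a front. We write
$\omega(z)=\max(1,e^{-\theta\cdot z})$ and note that $J(z)\omega(-z)$ is
integrable when $\theta\in\Theta$.

\begin{proposition}\label{cross}
Let $\theta\in\Gamma$ and let $U$ be a $\theta$-front, with chain $(X_n)$.

{\rm(a)} $U(x+z)\le C\omega(z)U(x)$ for all $x,z\in\R^N$.

{\rm(b)} $\theta\cdot X_n\to+\infty$ a.s.

{\rm(c)} Let $s_j\to+\infty$. Almost surely there is $L$ such that the chain
visits the slab $\{|\theta\cdot y-s_j|\le L\}$ for infinitely many $j$.
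\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $U$ be a $\theta$-front. Let $u$ be another $\theta$-front or, if $N=1$, any
positive solution. By Theorem~\ref{thm1}(c), the strong maximum principle and
the compactness of $\Sol$, it suffices to show that $u$ and $U$ are ordered.
Put $r=u/U$ and $\bar r=\min(1,r)$. Along the chain of $U$, the supermartingale
$\bar r(X_n)$ converges.

\emph{Claim.} If there are points $x_j$ with $\theta\cdot x_j\to\infty$ and
$\liminf_j\inf_{B_R(x_j)}r\ge1$ for every $R$, then $u\ge U$.

First, the balls may be replaced by the slabs
$\{|\theta\cdot(y-x_j)|\le L\}$. This is clear if $N=1$. If $u$ is a front,
\eqref{front} gives $r(y+k)\ge e^{-|\theta\cdot k|}r(y)$. Given $\eps>0$, the
bounded set $\{\theta\cdot k\;|\;|\theta\cdot k|\le L+|\theta|\sqrt N\}$ has a
finite $\eps$-dense subset. So for some $R=R(L,\eps)$ each point of the slab has
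the form $y+k$ with $y\in B_R(x_j)$ and $|\theta\cdot k|\le\eps$, as needed.
Now Proposition~\ref{cross}(c) shows that $\lim\bar r(X_n)=1$ a.s., and
Lemma~\ref{comp}(b) proves the claim.

Suppose that $\int_{B_1(x_j)}r\to\infty$ for some $x_j$. Then
$\theta\cdot x_j\to\infty$, because $U$ is bounded below on each half-space
$\{\theta\cdot x\le s\}$. By \eqref{weak} and Proposition~\ref{cross}(a) the
claim applies.

We may thus assume that $\int_{B_1(x)}r$ is bounded. Let $K_R$ be the operator
$K$ with $J$ replaced by $J1_{\{|z|>R\}}$. For large $R$ we have $K_R1\le1/2$
and $K_RU\le U/2$. Iterating $u\le Ku\le C_RU+K_Ru$ gives $u\le2C_RU$.

If $\lim\bar r(X_n)<1$ a.s., then $u\le U$ by Lemma~\ref{comp}(b). If not,
Lemma~\ref{comp}(c) provides a path $(x_j)$ with $\theta\cdot x_j\to\infty$ and
$\bar r(x_j+\cdot)\to1$ in $L^1_{loc}$. Since
$$
1-\bar r(y)\le P_U(1-\bar r)(y)\le C\int J(z)\omega(-z)(1-\bar r)(y-z)\,dz,
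$$
the convergence is locally uniform, and the claim gives $u\ge U$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cross}]
(a) Let $U^*(x)=\max_{x+Q}U$. By \eqref{front},
$U(x+z)\le C\omega(z)U^*(x)$. Using $U\le KU$ on $x+Q$, we get
$$
U^*(x)\le C_R\int_{B_{R+\sqrt N}(x)}U
+C\,U^*(x)\int_{|z|>R}J(z)\omega(-z)\,dz.
$$
For large $R$ the last term is absorbed, and \eqref{weak} gives $U^*\le CU$.

(b) By \eqref{P}, $r=h_\theta/U$ satisfies $r-P_Ur\ge rV(U)/(1+V(U))$. The
right side is positive, and bounded below on each half-space
$\{\theta\cdot x\le s\}$. So the expected time spent in such a half-space is
finite.

(c) We first show that
\begin{equation}\label{ratio}
\tau_kU/U(k)\to h_\theta\quad\hbox{locally uniformly as }
\theta\cdot k\to+\infty.
\end{equation}
Let $\mathcal B$ be the set of continuous $h>0$ with $Kh=h$ and $h(0)=1$ which
satisfy \eqref{front} and the inequality in (a), with the same constant. The
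functions $J\star h$ with $0\le h\le C\omega$ are locally equicontinuous.
Hence $\mathcal B$ is compact, and the family in \eqref{ratio} is precompact
with limit points in $\mathcal B$. The set $\mathcal B$ is invariant under the
maps $h\mapsto\tau_kh/h(k)$.

Fix $k$. By compactness and invariance, $h(x+k)/h(x)$ attains a maximum $s$ on
$\mathcal B\times\R^N$. By \eqref{weak}, a maximizing $h$ satisfies
$\tau_kh=sh$. These $h$ form a compact invariant subset. Repeating the argument
inside it with each coordinate vector in turn, we obtain
$h_{\theta'}\in\mathcal B$ with $\theta'\in\Theta$ and $s=e^{-\theta'\cdot k}$.
By \eqref{front}, $\theta'\cdot k'\le\max(0,\theta\cdot k')$ for all
$k'\in\Z^N$. So $\theta'$ lies on the segment $[0,\theta]$, and $\theta'=\theta$
because $\theta\in\Gamma$. Thus $\tau_kh\le e^{-\theta\cdot k}h$ for all
$h\in\mathcal B$ and all $k$. Replacing $k$ by $-k$ gives equality, and
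\eqref{ratio} follows.

Let $\Phi=h_{\theta/2}/h_\theta$, which is comparable to
$e^{\theta\cdot x/2}$, and fix $k_0$ with $\theta\cdot k_0>0$. We have
$\rho(\theta/2)>1$. By \eqref{ratio} and Fatou's lemma there is $s_0$ such that
$$
P_U\Phi(x)\ge(1+c)\Phi(x),\qquad U(x+k_0)\le e^{-\theta\cdot k_0/2}U(x)
\qquad\hbox{if }\theta\cdot x\ge s_0.
$$
With (a), the second inequality gives $U(x+z)\le Ce^{-\theta\cdot z/2}U(x)$
for $\theta\cdot x\ge s_0$ and $\theta\cdot z\ge0$. Hence, for such $x$ and
$L\ge0$,
$$
\E^U_x[\Phi(X_1);\ \theta\cdot(X_1-x)>L]\le\eps(L)\Phi(x),\qquad
\eps(L)=C\int_{\theta\cdot z>L}J(-z)\,dz.
$$
Start the chain in $\{s_0\le\theta\cdot x\le s\}$ and let $\nu$ be its exit time
from this set. The number $\Sigma=\E\sum_{n<\nu}\Phi(X_n)$ is finite by the
proof of (b), and
$$
\E[\Phi(X_\nu);\ \theta\cdot X_\nu>s+L]\le\eps(L)\Sigma,\qquad
c\Sigma\le\E\Phi(X_\nu)\le Ce^{(s+L)/2}+\eps(L)\Sigma.
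$$
One large value of $L$ gives $\Sigma\le Ce^{s/2}$. Therefore
$\PP(\theta\cdot X_\nu>s+L)\le C\eps(L)$ for all $s$ and $L$. By Fatou's lemma,
the probability that the chain stays in $\{\theta\cdot x\ge s_0\}$ and meets
$\{|\theta\cdot y-s_j|\le L\}$ for only finitely many $j$ is at most
$C\eps(L)$. Let $L\to\infty$, and conclude by (b) and the Markov property.
\end{proof}

\section{Classification when $J$ has compact support}\label{s5}

In this section the hypotheses of Theorem~\ref{thm3} hold. Positive solutions
then satisfy \eqref{harnack} with uniform constants, the chains have bounded
steps, and $V(s)\le C_0s^\gamma$ for $0\le s\le2M$. By Lemma~\ref{cd}(a),
$$
\Gamma=\{\theta\;|\;\rho(\theta)=1,\ \rho(\beta\theta)\ge1
\hbox{ for }0\le\beta\le1\},
$$
so $\Gamma$ is compact. Put $\Sol^*=\Sol\setminus\{0,p\}$ and fix $k_0\in\Z^N$
with $\theta\cdot k_0>0$ for all $\theta\in\Theta$. Note that distinct points of
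$\Gamma$ are linearly independent.

We shall show that the chain of a solution selects a random exponent, and that
a solution can be multiplied by a function of this exponent. We then map
$\Sol^*$ onto a convex cone and identify the extreme rays.

\begin{lemma}\label{xi}
Let $u\in\Sol^*$. Almost surely $u(X_n)\to0$, and there is a random
$\xi\in\Gamma$ with $(\tau_ku/u)(X_n)\to e^{-\xi\cdot k}$ for all $k$. Moreover
$\tau_{jk_0}u\downarrow0$ and $\tau_{-jk_0}u\uparrow p$ as $j\to+\infty$.
\end{lemma}

\begin{proof}
The function $\tau_ku/u$ is bounded. By Lemma~\ref{comp}(a) it converges along
the chain, to $R_k$ say. Choose $k_n$ with $X_n\in k_n+Q$. The functions
$\tau_{k_n}u/u(k_n)$ are precompact, and by Lemma~\ref{comp}(c) each limit $h$
satisfies $\tau_kh=R_kh$. Hence $R_k=e^{-\xi\cdot k}$ for some $\xi\in\R^N$. If
$\limsup u(X_n)>0$, some limit $h$ is bounded and $\xi=0$. Otherwise every limit
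solves $Kh=h$, so $h=h_\xi$ and $\rho(\xi)=1$.

Thus $\xi\in\Theta\cup\{0\}$. If $\theta\cdot k\ge0$ on $\Theta$, then
Lemma~\ref{comp}(b) gives $\tau_{-k}u\ge u$. So $\tau_{jk_0}u$ decreases in $j$
and satisfies \eqref{squeeze}, which proves the last assertion. By
Lemma~\ref{comp}(a), $\PP^u_x(\xi=0)\le u(x+jk_0)/u(x)\to0$. So a.s.\
$u(X_n)\to0$ and $\rho(\xi)=1$.

Now $u(X_{n+1})/u(X_n)\sim h_\xi(X_{n+1})/h_\xi(X_n)$, whence
$\log u(X_n)=-\xi\cdot X_n+o(n)$. As $u$ is bounded,
$\liminf\xi\cdot X_n/n\ge0$. For each $\theta$ the positive supermartingale
$\rho(\theta)^{-n}(h_\theta/u)(X_n)$ is a.s.\ bounded. So a.s.
$$
\limsup\,(\xi-\theta)\cdot X_n/n\le\log\rho(\theta)
$$
for all rational $\theta$, and then for all $\theta$ by continuity. Taking
$\theta=\beta\xi$ gives $\xi\in\Gamma$.
\end{proof}

\begin{lemma}\label{mult}
For $u\in\Sol^*$ and positive $\varphi\in C(\Gamma)$ there is
$u_\varphi\in\Sol^*$ such that
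$$
\min(1,\min\varphi)\,u\le u_\varphi\le\max(1,\max\varphi)\,u
$$
and $(\tau_ku_\varphi/u)(X_n)\to\varphi(\xi)e^{-\xi\cdot k}$ a.s.\ for all $k$.
For the constant $\varphi=2$ we have $u_2(x)/u(x)\to2$ as $u(x)\to0$, uniformly
in $u\in\Sol^*$ and $x\in\R^N$.
\end{lemma}

\begin{proof}
For a finite sum $\pi(\theta)=\sum c_ke^{-\theta\cdot k}$ write
$\pi[u]=\sum c_k\tau_ku$. Consider all sums of the forms
$$
\pi^+=ce^{-\theta\cdot k}+\sum_ie^{-\theta\cdot k_i}\quad(c\ge1),\qquad
\pi^-=ce^{-\theta\cdot k}-\sum_ie^{-\theta\cdot k_i}\quad(0<c\le1)
$$
such that $\pi^-\le\varphi\le\pi^+$ on $\Gamma$. The sums over $i$ may be empty.

We have $\sup\pi^-=\varphi=\inf\pi^+$ on $\Gamma$. Indeed, fix
$\theta_0\in\Gamma$ and a small $\eps>0$. Choose the first term to equal
$\varphi(\theta_0)\pm\eps$ at $\theta_0$; the constraint on $c$ is met by taking
for $k$ a suitable multiple of $k_0$. This term lies on the correct side of
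$\varphi$ in an open neighborhood $O$ of $\theta_0$. By linear independence,
$\Gamma\setminus O$ is covered by finitely many half-spaces
$\{\theta\cdot k_i<0\}$ with $\theta_0\cdot k_i>0$. It remains to add or
subtract $\sum_ie^{-n\theta\cdot k_i}$ with $n$ large.

The function $\bar w=\inf\pi^+[u]$ is a supersolution. Define
$u_\varphi=\lim T^n\bar w$. Given $\pi^-$, write $\pi^-[u]=c\tau_ku-w$, where
$w$ is a supersolution. Lemma~\ref{comp}(b), applied to the supersolutions
$c^{-1}\tau_{-k}(\pi^+[u]+w)$, gives $c\tau_ku\le\bar w+w$. Since $c\tau_ku$ is a
subsolution and $T$ is subadditive, $c\tau_ku\le T^n\bar w+w$ for all $n$.
Therefore
\begin{equation}\label{sand}
\pi^-[u]\le u_\varphi\le\pi^+[u],
\end{equation}
which proves the first two assertions.

Now let $\varphi=2$ and $u^n(x_n)\to0$. The construction commutes with lattice
translations, so we may take $x_n\in Q$. Along a subsequence,
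$u^n/u^n(0)\to\int h_\theta\,d\mu$ and
$(u^n)_2/u^n(0)\to\int h_\theta\,d\mu'$ locally uniformly. By \eqref{sand} and
Lemma~\ref{cd}(b), $\pi^-\mu\le\mu'\le2\mu$. Each point of $\{\rho=1\}$ is
$\beta\theta_0$ with $\theta_0\in\Gamma$ and $\beta\ge1$. The $\pi^-$ built above
at $\theta_0$ has $\theta_0\cdot k\le0<\theta_0\cdot k_i$, because
$c\le1\le2-\eps$. So $\pi^-(\beta\theta_0)\ge\pi^-(\theta_0)$. Hence
$\sup\pi^-\ge2$ on $\{\rho=1\}$, and $\mu'=2\mu$.
\end{proof}

\begin{lemma}\label{sum}
For $u\in\Sol^*$ we have $\sum_nu(X_n)^\gamma<\infty$ a.s. There are
$\alpha\in(0,p(0))$ and $C$ such that
$\PP_0^u(\sum_nu(X_n)^\gamma\le C)\ge1/4$ whenever $u(0)=\alpha$.
\end{lemma}

\begin{proof}
Write $Dv=v_2$. Fix $\eta>0$ with $\eta<\gamma(1-\eta)$, and then $\delta>0$
such that $Dv\ge2^{1-\eta}v$ on $\{v\le\delta\}$ for all $v\in\Sol^*$. The
function $W_j=1-2^{-j}D^ju/u$ takes values in $[0,1]$, and by \eqref{P}
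$$
W_j-P_uW_j=2^{-j}\,\frac{D^ju}{u}\,\frac{V(D^ju)-V(u)}{1+V(u)}\ge0.
$$
The sets $E_j=\{u\le\delta/4,\ \delta/2<D^ju\le\delta\}$ cover
$\{u\le\delta/4\}$. On $E_j$ we have $D^ju\ge2^{(1-\eta)j}u$. Hence
$u\le\delta2^{-(1-\eta)j}$ and $W_j-P_uW_j\ge c2^{-\eta j}$ there. The expected
time spent in $E_j$ is thus at most $C2^{\eta j}$, and
$$
\E^u_x\sum_n\bigl(u^\gamma1_{\{u\le\delta/4\}}\bigr)(X_n)
\le C\sum_j2^{\eta j-\gamma(1-\eta)j}\le C.
$$
Since $u(X_n)\to0$, the first assertion follows.

On $\{u>\delta/4\}$ we have $W_1\ge1-T(2u)/(2u)\ge c$, because $F(x,s)/s$ is
strictly decreasing. The chain started at $0$ visits this set with probability
at most $W_1(0)/c$. By Lemma~\ref{mult} this is below $1/2$ if $u(0)$ is small.
Markov's inequality completes the proof.
\end{proof}

We draw some consequences. For $v=u_\varphi$, the density of $\PP^v_x$ with
respect to $\PP^u_x$ on $\F_n$ is
$$
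\frac{(v/u)(X_n)}{(v/u)(x)}\prod_{j<n}\frac{1+V(u)}{1+V(v)}(X_j).
$$
As $u$ and $v$ are comparable, Lemma~\ref{sum} shows that it stays bounded away
from $0$ and $\infty$, almost surely under both laws. So the two laws are
equivalent, and they have the same $\xi$. Lemma~\ref{comp}(b), applied to $v$,
now gives
\begin{equation}\label{rule}
0\le w\le Cu,\quad(w/u)(X_n)\to\varphi(\xi)\ \hbox{a.s.}
\quad\Longrightarrow\quad T^nw\to u_\varphi.
\end{equation}
It follows that, for constants $t>0$,
\begin{equation}\label{calc}
\begin{gathered}
(u_\varphi)_\psi=u_{\varphi\psi},\qquad
\tau_ku=u_{e^{-\theta\cdot k}},\qquad u_t=\lim T^n(tu),\\
u_\varphi\le\textstyle\sum_iu_{\varphi_i}\quad\hbox{if }
\varphi\le\sum_i\varphi_i.
\end{gathered}
\end{equation}

The map $(u,t)\mapsto u_t$ is continuous. For $t$ this follows from
$u_t\le u_{st}\le su_t$, $s\ge1$. For $u$, pass to the limit in \eqref{sand} and
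use \eqref{rule}. Let $\Sol_\alpha=\{u\in\Sol\;|\;u(0)=\alpha\}$, a compact
subset of $\Sol^*$. Comparing $u_t$ with $\tau_{\pm jk_0}u$ and using Dini's
theorem, we see that $u_t\to0$ as $t\to0$ and $u_t\to p$ as $t\to\infty$,
uniformly in $u\in\Sol_\alpha$. By the strong maximum principle $u_t(0)$ is
strictly increasing in $t$. Hence every element of $\Sol^*$ is $u_t$ for a unique
$u\in\Sol_\alpha$ and $t>0$.

Given $\eta\in(0,1)$, Lemma~\ref{mult} gives
$u_t(0)\ge2^{1-\eta}u_{t/2}(0)$ for all $u\in\Sol_\alpha$ and $t\le t_\eta$.
Therefore
\begin{equation}\label{power}
u_t(0)\le C_\eta\,t^{1-\eta}\qquad(u\in\Sol_\alpha,\ t>0).
\end{equation}
Let $\sigma(x)=\min_{\theta\in\Gamma}\theta\cdot x$. By \eqref{calc},
\eqref{power} and \eqref{harnack}, $u\le Ce^{-\sigma/2}$ for all
$u\in\Sol_\alpha$. So we can fix $V_*=C_*e^{-\gamma\sigma/2}$ such that
\begin{equation}\label{Vstar}
V(u+v)\le V_*\quad\hbox{for all }u,v\in\Sol_\alpha.
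\end{equation}
The key estimate is that this single potential is summable along all the
chains.

\begin{proposition}\label{tail}
For each $x$, $\sum_{j\ge n}V_*(X_j)\to0$ in $\PP^u_x$-probability as
$n\to\infty$, uniformly in $u\in\Sol_\alpha$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm3}]
\emph{Step 1: linearization.} Let $K_*=(1+V_*)^{-1}K$. For $u\in\Sol_\alpha$,
\eqref{P} gives
$$
K_*^nw(x)=u(x)\,\E^u_x[(w/u)(X_n)\Pi_n],\qquad
\Pi_n=\prod_{j<n}\frac{1+V(u)}{1+V_*}(X_j).
$$
By \eqref{Vstar} and Proposition~\ref{tail}, $\Pi_n\downarrow\Pi>0$ a.s. Hence
$H[v]=\lim K_*^nv$ exists for every $v\in\Sol^*$, and
\begin{equation}\label{H}
H[u_\varphi](x)=u(x)\,\E^u_x[\varphi(\xi)\Pi]\qquad(u\in\Sol_\alpha).
\end{equation}
Thus $K_*H[v]=H[v]>0$ and $H[v_t]=tH[v]$, and $H[u]\le u$ on $\Sol_\alpha$. By
Proposition~\ref{tail}, $K_*^nu(x)$ converges uniformly in $u\in\Sol_\alpha$. So
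$u\mapsto H[u](x)$ is continuous on $\Sol_\alpha$ for each $x$.

\emph{Step 2: $H$ is injective.} Let $u,v\in\Sol_\alpha$ and
$H[u_t]\le H[v_s]$. Then $H[u]\le(s/t)v$. Along the chain of $u$, Hunt's lemma
gives
$$
(H[u]/u)(X_n)=\E[\Pi/\Pi_n|\F_n]\to1.
$$
By Lemma~\ref{comp}(b), $u\le\lim T^n((s/t)v)=v_{s/t}$. Then $u_t\le v_s$ by
\eqref{calc}.

\emph{Step 3: $H$ is additive.} For $v,w\in\Sol^*$ we have
$v\oplus w=\lim T^n(v+w)$. This belongs to $\Sol^*$, since $(v+w)(jk_0)\to0$.
Take $t$ so small that $v_t(0),w_t(0)\le\alpha$, and set $z=H[v_t]+H[w_t]$.
Then $z\le v_t+w_t$, and \eqref{Vstar} gives
$Kz=(1+V_*)z\ge(1+V(z))z$. So $z$ is a subsolution, and $y=v_t\oplus w_t$
satisfies $z\le y\le v_t+w_t$. Applying $K_*^n$, we get $H[y]=z$. By
subadditivity of $T$,
$$
y_{1/t}\le\lim T^n(v_t/t)+\lim T^n(w_t/t)=v+w.
$$
Thus $y_{1/t}\le v\oplus w\le v+w$. Applying $K_*^n$ again gives
$H[v\oplus w]=H[v]+H[w]$.

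\emph{Step 4: extreme points.} Let $\theta\in\Gamma$. A solution $u\in\Sol^*$ is
a $\theta$-front if and only if $\xi=\theta$ a.s. Indeed, \eqref{front} forces
$\xi$ to lie on $[0,\theta]$, hence to equal $\theta$. Conversely, if
$\xi=\theta$, then \eqref{rule} gives $\tau_ku=u_t\le\max(1,t)u$ with the
constant $t=e^{-\theta\cdot k}$. Let $U^\theta$ be the $\theta$-front in
$\Sol_\alpha$. It is unique by Theorem~\ref{thm2}, hence continuous in $\theta$
by compactness. The $\theta$-fronts are exactly the $(U^\theta)_t$, $t>0$.

By Steps 1 and 3, $\mathcal C=\{H[u]/H[u](0)\;|\;u\in\Sol_\alpha\}$ is convex,
and compact for pointwise convergence. Suppose $u$ gives an extreme point. For
$0<\varphi<1$, \eqref{H} gives $H[u]=H[u_\varphi]+H[u_{1-\varphi}]$, so
$H[u_\varphi]=tH[u]$ for some $t$. By Step 2, $u_\varphi=u_t$, and so
$\varphi(\xi)=t$ a.s. As $\varphi$ is arbitrary, $\xi$ is constant and $u$ is
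some $U^\theta$. The Krein--Milman theorem now shows that $H[\Sol^*]$ consists
precisely of the functions $\int_\Gamma H[U^\theta]\,d\mu(\theta)$ with
$\mu\ge0$ finite and nonzero.

\emph{Step 5: conclusion.} Set $u^0=0$, and for $\mu\ne0$ define $u^\mu$ by
$$
H[u^\mu]=\int_\Gamma H[U^\theta]\,d\mu(\theta).
$$
This map is onto $\Sol\setminus\{p\}$ and satisfies (a) and (b). If
$u^\mu=u_t$ with $u\in\Sol_\alpha$, evaluation at $0$ gives
$c\mu(\Gamma)\le t\le C\mu(\Gamma)$. This yields (d) and continuity at $\mu=0$.
Continuity elsewhere follows by extracting a convergent subsequence of the
pairs $(u,t)$ and using Steps 1 and 2.

Property (c) holds for multiples of Dirac masses, then for finitely supported
measures by (b), and then in general by continuity. So $u^\mu$ determines the
numbers
$$
H[\tau_ku^\mu](0)=\int_\Gamma e^{-\theta\cdot k}H[U^\theta](0)\,d\mu(\theta),
$$
and these determine $\mu$. By (d), the map extends to a continuous bijection
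from the one-point compactification of the space of measures onto $\Sol$. It is
therefore a homeomorphism.
\end{proof}

It remains to prove Proposition~\ref{tail}. We use a first moment estimate
with a barrier, a device familiar from branching Brownian motion \cite{Br}. The
required bound of ballot type is proved in the appendix.

\begin{lemma}\label{ballot}
For $\theta\in\Gamma$ let $\PP^\theta_x$ be the law of the chain with operator
$r\mapsto K(h_\theta r)/h_\theta$. For each $x$ there is $C$ such that, for all
$\theta\in\Gamma$ and $b,n\ge1$,
$$
\PP^\theta_x\Bigl(\min_{j\le n}\theta\cdot X_j\ge-b,\
\min_{n\le j\le2n}\theta\cdot X_j\le b\Bigr)\le C\,b\,n^{-1/9}.
$$
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{tail}]
Constants may depend on $x$, but not on $u\in\Sol_\alpha$ or on the large
integer $n$. Choose a $1/n$-dense set $\theta_1,\dots,\theta_m$ in $\Gamma$ with
$m\le Cn^N$. Let $(\chi_i)$ be a continuous partition of unity on $\Gamma$ with
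$\chi_i$ supported within $2/n$ of $\theta_i$. Put $\varphi_i=\chi_i+1/m$, so
that $\sum\varphi_i=2$, and write $u_{\varphi_i}=(w^i)_{t_i}$ with
$w^i\in\Sol_\alpha$.

We first show that $t=\sum t_i$ is bounded. Let
$$
z_i(y)=w^i(y)\,\E^{w^i}_y\prod_{j\ge0}
\frac{1+V(w^i)}{1+C_0(w^i)^\gamma}(X_j).
$$
Then $z_i\le w^i$, and $z_i(0)\ge c$ by Lemma~\ref{sum}. The Markov property
gives
$$
Kz_i=(1+C_0(w^i)^\gamma)z_i\ge z_i+C_0z_i^{1+\gamma}.
$$
By convexity, $z=\sum t_iz_i/t$ satisfies $Kz\ge z+C_0z^{1+\gamma}$, so it is a
subsolution. It lies below $\sum t_iw^i/t$, whose ratio to $u$ tends to $2/t$
along the chain of $u$. By \eqref{rule} and \eqref{power},
$c\le z(0)\le u_{2/t}(0)\le Ct^{-1/2}$. Thus $t\le C$.

For $|k|\le Cn$ we have
$e^{-\theta\cdot k}\le C\sum_ie^{-\theta_i\cdot k}\varphi_i(\theta)$ on
$\Gamma$. Fix $\eta\in(0,1/2)$. By \eqref{calc}, \eqref{power} and
\eqref{harnack},
\begin{equation}\label{major}
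u(X_j)\le C_\eta\sum_i\bigl(t_ie^{-\theta_i\cdot X_j}\bigr)^{1-\eta}
\qquad(j\le2n).
\end{equation}

Let $A=4/\gamma$, $A_1=A+N+2$, $A_2=2(A_1+N+1)$ and $b=(A_2+1)\log n$. Consider
the events
\begin{align*}
E&=\{\sigma(X_j)\le A\log n\hbox{ for some }j\in[n,2n]\},\\
G&=\{e^{-\theta_i\cdot X_j}\le n^{N+1}u(X_j)\hbox{ for all }i,j\}.
\end{align*}
Each $(h_{\theta_i}/u)(X_j)$ is a positive supermartingale, so
$\PP^u_x(G^c)\le C/n$. Let $\nu$ be the first $j\ge n$ with
$u(X_j)\ge n^{-A_1}$. For large $n$, the event $E\cap G$ is contained in
$$
E'=\{\nu\le2n,\ \theta_i\cdot X_j\ge-b\hbox{ for all $i$ and all }j\le n\}.
$$
On $E'$ use \eqref{major} at time $\nu$. The terms with
$t_ie^{-\theta_i\cdot X_\nu}\le n^{-A_2}$ contribute at most
$Cn^{-A_1-1}\le u(X_\nu)/2$. The others have $\theta_i\cdot X_\nu\le b$. Hence,
on $E'$,
$$
1\le C\,n^{\eta A_2}\sum_it_i\,\frac{h_{\theta_i}}{u}(X_\nu)\,
1_{\{\theta_i\cdot X_\nu\le b\}}.
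$$
Since $V\ge0$, \eqref{P} gives
$(h_\theta/u)(X_j)\,d\PP^u_x\le(h_\theta/u)(x)\,d\PP^\theta_x$ on $\F_j$.
Integrating over $E'$ and using Lemma~\ref{ballot} and $t\le C$, we obtain
$\PP^u_x(E')\le Cn^{\eta A_2-1/9}\log n$. A small choice of $\eta$ gives
$\PP^u_x(E)\le Cn^{-1/10}$.

Outside $E$ we have $\sum_{n\le j\le2n}V_*(X_j)\le C/n$. Applying this to
$n,2n,4n,\dots$, we find that $\sum_{j\ge n}V_*(X_j)\le C/n$ with probability at
least $1-Cn^{-1/10}$.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{pos}]
The set $\Omega=\{J>0\}$ is open, and $0=\sum q_ix_i$ is a convex combination of
points of $\Omega$. Replace the $q_i$ by nearby rational weights $q_i'$, and
subtract $\sum q_i'x_i$ from every $x_i$. This shows that $0$ is a sum of $l_0$
points of $\Omega$, for some $l_0$. The $l_0$-fold sumset of $\Omega$ is open, so
it contains a ball $B_\eps$. The $jl_0$-fold sumset then contains $B_{j\eps}$.
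Finally, $J^{\star l}$ is lower semicontinuous and positive on the $l$-fold
sumset.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{ballot}]
Let $P$ be the transition operator. All constants below are uniform in
$\theta\in\Gamma$. The operator $P$ commutes with lattice translations, and for
some $l$ we have $P^l(y,dy')\ge c\,dy'$ on $y+[0,2]^N$. The function
$d(y)=\E^\theta_y[\theta\cdot(X_1-y)]$ is bounded and periodic. By Doeblin's
argument on the torus, $P^jd$ converges uniformly and geometrically to a
constant $\kappa$. So $\chi=\sum_{j\ge0}(P^jd-\kappa)$ is bounded and periodic,
and
$$
Y_j=\theta\cdot(X_j-x)+\chi(X_j)-\chi(x)-\kappa j
$$
is a martingale with bounded increments. Translation by a suitable coordinate
vector changes $\theta\cdot y+\chi(y)$ by at least $|\theta|/\sqrt N\ge c$. The
lower bound on $P^l$ therefore gives $\E[(Y_{j+l}-Y_j)^2|\F_j]\ge c$.

We may assume that $n$ is large and $b\le n^{1/9}$. If $|\kappa|\ge n^{-1/3}$,
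the event in the lemma implies $\max_{j\le2n}|Y_j|\ge n^{2/3}/2$. By Doob's
inequality this has probability at most $Cn^{-1/3}$.

If $|\kappa|<n^{-1/3}$, the event implies $Y_j\ge-b'$ for all $j\le n^{1/3}$,
where $b'=b+C$. Let $L=n^{1/9}$ and let $\nu$ be the exit time of $Y$ from
$[-b',L]$. Optional stopping, applied to $Y_j$ and to the submartingale
$Y_{lj}^2-cj$, gives $\PP(Y_\nu>L)\le Cb/L$ and $\E\nu\le CL^2$. The probability
in question is at most
$$
\PP(Y_\nu>L)+\PP(\nu>n^{1/3})\le C\,b\,n^{-1/9}.
$$
\end{proof}

\end{document}
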